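\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title[Finitely generated Hopf algebras]{Finitely generated Hopf algebras: an embedding theorem and non-invertible antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Hopf algebra, Antipode, Embedding theorem, Diamond lemma, Holomorphically finitely generated algebra, Arens--Michael envelope}

\begin{document}

\begin{abstract}
We prove that, over any field, every Hopf algebra of countable dimension is a Hopf subalgebra of an affine one. The latter can always be chosen among the quotients of a single affine Hopf algebra. We also construct affine Hopf algebras whose antipode is injective but not surjective, surjective but not injective, or neither. Over $\CC$ these properties pass to the Arens--Michael envelopes of the examples. Thus the antipode of a holomorphically finitely generated Hopf algebra need not be invertible. This answers a question of Aristov together with its algebraic prototype.
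\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra is called \emph{affine} if it is finitely generated as an algebra. Building on work of Pirkovskii \cite{Pi15}, Aristov \cite{Ar} introduced a complex-analytic counterpart of this notion, that of a holomorphically finitely generated (HFG) Hopf algebra. For commutative Hopf algebras over $\CC$ the two conditions single out affine algebraic groups and Stein groups, respectively. We examine what they imply without commutativity, and concentrate on two problems.

1.~Must the antipode of an affine Hopf algebra, or of an HFG Hopf algebra, be invertible?

2.~Which Hopf algebras are Hopf subalgebras of affine ones?

The analytic half of the first problem is Question~1 in \cite{Ar}, where the algebraic half is also recorded as open. We answer both in the negative. In the second problem the evident necessary condition, at most countable dimension, turns out to be sufficient. All these results come from one construction, which is described in Section~\ref{s:def}. The rest of the paper is arranged as follows.

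-~Section~\ref{s:basis} gives a linear basis for the Hopf algebras so constructed.

-~Section~\ref{s:emb} contains the embedding theorem.

-~Sections~\ref{s:aff} and~\ref{s:hfg} contain the affine and the HFG counterexamples.

\subsection*{Invertibility of the antipode}
The first Hopf algebra with non-invertible antipode was Takeuchi's free Hopf algebra on a matrix coalgebra \cite{Ta}. Nichols \cite{Ni} found a basis of it, which shows that the antipode is injective. Schauenburg \cite{Sch} gave an example with surjective non-injective antipode, and Chirvasitu \cite{Ch} extended this construction considerably. These examples are presented by infinitely many generators, namely the coefficients of all iterated duals of a comodule.

On the positive side, Skryabin \cite{Sk} proved that the antipode of a weakly finite Hopf algebra is injective, and homological conditions for bijectivity are given in \cite{LOWY}. Recently Sciandra \cite{Sc} proved Skryabin's conjecture that noetherian Hopf algebras have bijective antipode. Theorem~\ref{t:aff} shows that finite generation, in contrast, gives neither injectivity nor surjectivity, and does not make either of them imply the other. Theorem~\ref{t:hfg} shows the same for holomorphic finite generation. The other two questions in \cite{Ar} also have negative answers, for a much simpler reason; see Example~\ref{e:witt}.

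\subsection*{Embedding theorems}
Higman, Neumann and Neumann \cite{HNN} embedded every countable group in a finitely generated one. Malcev and Shirshov did the same for associative and Lie algebras; see \cite{BCM} for references and for proofs by rewriting. Theorem~\ref{t:emb} is the corresponding result for arbitrary Hopf algebras. It requires nothing of the field, the coradical or the antipode, and the larger algebra is a free module over the smaller one.

\subsection*{The method}
The obvious way to generate all iterated duals of a comodule from finitely many is to adjoin a group-like element that implements $S^2$ by conjugation. This forces $S$ to be bijective. We impose instead relations saying that certain tensors in products of three comodules are coinvariant. Such a tensor realizes one comodule inside the tensor product of two others, and so makes its coefficients redundant as generators. The difficulty is to impose infinitely many of these relations without collapsing the algebra. We choose the tensors so that the relations form a quadratic Gr\"obner basis. This choice is made in Appendix~\ref{s:app}.

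Several ingredients have a history. The use of Bergman's diamond lemma \cite{Be} for free Hopf algebras and their quotients follows \cite{Ni,Sch,Ch}. The idea of destroying injectivity of $S$ by making a subspace invariant only from some dual onwards is taken from \cite{Sch}. Hopf algebras that preserve a multilinear form were studied by Bichon and Dubois-Violette \cite{BDV}. Presentations by intertwiners, and the separation of those that lengthen words from those that shorten them, are used by Raedschelders and Van den Bergh \cite{RV}.

\subsection*{Open questions}
Our affine Hopf algebras are given by infinitely many relations, and our embedding theorem is purely algebraic. So we leave the following unanswered.

\begin{que}
Can a Hopf algebra that is finitely presented as an algebra have non-invertible antipode?
\end{que}

\begin{que}
Which topological Hopf algebras are closed Hopf subalgebras of HFG Hopf algebras?
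\end{que}

\section{Definitions}\label{s:def}

All algebras are unital and are taken over an arbitrary field $\Bbbk$, except in Section~\ref{s:hfg}, where $\Bbbk=\CC$. A square matrix $v$ over a bialgebra is \emph{multiplicative} if $\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$ and $\varepsilon(v_{ij})=\delta_{ij}$. Every element of a Hopf algebra lies in a finite-dimensional subcoalgebra, and hence in the span of the entries of a multiplicative matrix. If $v$ is multiplicative, then so is the transpose of $S(v)=(S(v_{ij}))$.

\subsection*{Patterns}
Let $\Omega$ be a set, whose elements we call \emph{letters}, with a bijection $x\mapsto x^*$ that has no finite orbits. We write $x^{(n)}$, $n\in\ZZ$, for its iterates and put $x^\vee:=x^{(-1)}$. Suppose that each letter is declared \emph{even} or \emph{odd}, and that $x$ and $x^*$ always have opposite parities.

\begin{df}
A \emph{pattern} on $\Omega$ consists of integers $m_x\ge12$ $(x\in\Omega)$ with $m_{x^*}=m_x$, and of a set of triples of even letters, called \emph{triangles}. This set must be stable under the map
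$$
\rho(x,y,z):=(y,z,x^{**})
$$
and its inverse, and must satisfy the following conditions:

(P1) a triangle is determined by its first two letters;

(P2) each letter is the middle letter of at most five triangles;

(P3) $|m_x-m_y|\le1$ for every triangle $(x,y,z)$.
\end{df}

Put $I_x:=\{1,\dots,5m_x+26\}$ and let $V_x$ be the vector space with basis $(e_i)_{i\in I_x}$. For a word $w=x_1\cdots x_r$ put $V_w:=V_{x_1}\otimes\dots\otimes V_{x_r}$ and $w^*:=x_r^*\cdots x_1^*$. The empty word gives the space $\Bbbk$ with basis $\{1\}$. We identify linear maps with their matrices. The \emph{dual} of $f\colon V_w\to V_{w'}$ is the map $f^*\colon V_{w'^*}\to V_{w^*}$ obtained by transposing the matrix and reversing all multi-indices.

\subsection*{Cups and caps}
Suppose that to each triangle $\tau=(x,y,z)$ there is assigned a tensor $t^\tau=\sum t^\tau_{ijk}\,e_i\otimes e_j\otimes e_k\in V_{xyz}$ such that
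\begin{equation}\label{rot}
t^\tau_{ijk}\in\{0,1\},\qquad t^{\rho\tau}_{jki}=t^\tau_{ijk}.
\end{equation}
The \emph{cups} are the following maps, defined for every letter $x$ and for every triangle $\tau=(x,y,z)$, respectively:
\begin{align*}
\eta_x&\colon\Bbbk\to V_{xx^*}, & 1&\mapsto\textstyle\sum_i e_i\otimes e_i,\\
f_\tau&\colon V_{z^\vee}\to V_{xy}, & e_k&\mapsto\textstyle\sum_{i,j}t^\tau_{ijk}\,e_i\otimes e_j.
\end{align*}
The \emph{caps} are their duals:
\begin{align*}
\ev_x:=\eta_{x^\vee}^*&\colon V_{x^*x}\to\Bbbk, & e_i\otimes e_j&\mapsto\delta_{ij},\\
g_\tau:=f_\tau^*&\colon V_{y^*x^*}\to V_z, & e_j\otimes e_i&\mapsto\textstyle\sum_k t^\tau_{ijk}\,e_k.
\end{align*}
The dual of a cap is a cup, since $\ev_x^*=\eta_{x^*}$ and $g_\tau^*=f_{\rho^3\tau}$. We say that a cup or cap \emph{sits on} the two-letter word that occurs as its target or source. By parity, (P1) and the fact that $x^{**}\ne x$, at most one cup or cap sits on a given word.

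Given functions $c_x\colon I_x\to\ZZ$, we define the \emph{weight} of a multi-index $(i_1,\dots,i_r)$ of $V_{x_1\cdots x_r}$ to be $c_{x_1}(i_1)+\dots+c_{x_r}(i_r)$. By a \emph{term} of a tensor we mean a multi-index at which its coefficient is non-zero. The following proposition is proved in Appendix~\ref{s:app}.

\begin{pr}\label{p:tensors}
For every pattern there are tensors $t^\tau$ satisfying \eqref{rot}, functions $c_x\colon I_x\to\{0,1,2,3\}$ with $c_{x^{(4)}}=c_x$, and subsets $N_x\subset I_x$ with $N_{x^*}=N_x$ and $|N_x|=m_x$, such that the following hold.

\emph{(A)} Each column of a cup on $xy$ has a unique term $(p,q)$ of greatest weight, its \emph{leading pair}. We have $p\notin N_x$ and $q\notin N_y$. Distinct columns of the cup have distinct leading pairs.

\emph{(B)} Suppose that $(p,q)$ is a leading pair of a cup on $xy$ and $(q,r)$ is a leading pair of a cup on $yz$. Then $\tau=(x,y,z)$ is a triangle, the two cups are $f_\tau$ and $f_{\rho\tau}$, and $(p,q,r)$ is the unique term of $t^\tau$ of greatest weight.
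\end{pr}

For each pattern we fix such data once and for all. If $(p,q)$ is the leading pair of a column of a cup $f$, then we call $(q,p)$ the leading pair of the corresponding row of the cap $f^*$. By Part~(A), cups are injective and caps are surjective.

\subsection*{The Hopf algebra of a pattern}
Let $\Lambda\subset\Omega$ be a subset with $\Lambda^*\subset\Lambda$. A cup or cap is \emph{available} if all letters of its source and target belong to $\Lambda$. The dual of an available map is available.

Let $H$ be a Hopf algebra. Suppose that for each $x\in\Lambda$ we are given a subset $J_x\subset N_x$, possibly empty, and a multiplicative matrix $v^x=(v^x_{ij})_{i,j\in J_x}$ over $H$, such that
\begin{equation}\label{core}
J_{x^*}=J_x,\qquad S(v^x_{ij})=v^{x^*}_{ji}.
\end{equation}
We enlarge $v^x$ to a matrix $u^x=(u^x_{ij})_{i,j\in I_x}$. The entry $u^x_{ij}$ is called \emph{frozen} if $x$ is even and $j\in J_x$, or if $x$ is odd and $i\in J_x$. A frozen entry is defined to be $v^x_{ij}$ when $i,j\in J_x$ and $0$ otherwise. All remaining entries are independent \emph{variables}. Let $X$ be the set of variables, and let $F$ be the free product of the algebras $H$ and $\Bbbk\langle X\rangle$.

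For matrices over an algebra put $(A\otimes B)_{ij,kl}:=A_{ik}B_{jl}$. If $w=x_1\cdots x_r$ is a word in $\Lambda$, put $u^w:=u^{x_1}\otimes\dots\otimes u^{x_r}$; for the empty word this is $1$. To a linear map $f\colon V_w\to V_{w'}$ we assign the matrix
$$
[f]:=u^{w'}f-fu^w .
$$
With $1_x$ denoting the identity of $V_x$, we have $[1_x]=0$ and
\begin{equation}\label{leib}
[gf]=[g]f+g[f],\qquad [f\otimes1_x]=[f]\otimes u^x,\qquad [1_x\otimes f]=u^x\otimes[f].
\end{equation}

\begin{df}
The algebra $K(\Lambda,H,v)$ is the quotient of $F$ by the ideal generated by the entries of the matrices $[f]$, where $f$ runs over the available cups and caps. If $H=\Bbbk$ and all $J_x$ are empty, we denote it by $K(\Lambda)$.
\end{df}

\begin{pr}\label{p:hopf}
The algebra $K=K(\Lambda,H,v)$ has a Hopf algebra structure in which $H\to K$ is a Hopf algebra homomorphism, the matrices $u^x$ are multiplicative, and $S(u^x_{ij})=u^{x^*}_{ji}$. If $\Lambda^*=\Lambda$ and the antipode of $H$ is bijective, then so is the antipode of $K$.
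\end{pr}

\begin{proof}
Extend $\Delta$ and $\varepsilon$ from $H$ to homomorphisms on $F$, and $S$ to an antihomomorphism, by prescribing the stated formulas on the variables. The formulas then hold for frozen entries too. For $S$ this follows from \eqref{core}, since $u^x_{ij}$ is frozen exactly when $u^{x^*}_{ji}$ is. For $\Delta$, note that if $u^x_{ij}$ is frozen, then only $k\in J_x$ contribute to $\sum_k u^x_{ik}\otimes u^x_{kj}$, and for these $k$ both factors are frozen. Hence $F$ is a bialgebra and all the $u^w$ are multiplicative.

For $f\colon V_w\to V_{w'}$ we have $\varepsilon([f]_{ab})=0$ and
$$
\Delta([f]_{ab})=\sum_c u^{w'}_{ac}\otimes[f]_{cb}+\sum_c[f]_{ac}\otimes u^w_{cb}.
$$
Moreover, $S$ maps the entries of $[f]$ to the entries of $-[f^*]$. So $K$ is a bialgebra and $S$ descends to it. The relations $[\eta_x]=0$ and $[\ev_x]=0$ read
\begin{equation}\label{anti}
\sum_k u^x_{ik}u^{x^*}_{jk}=\delta_{ij},\qquad \sum_k u^{x^*}_{ki}u^x_{kj}=\delta_{ij}.
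\end{equation}
These are the antipode identities for $u^x_{ij}$. Since $S$ is an antihomomorphism, the identities extend from the generators to $K$.

Under the assumptions of the last assertion, $S$ is bijective on $F$ and $f\mapsto f^*$ permutes the available cups and caps. So $S$ maps the defining ideal onto itself.
\end{proof}

We write $x,y\Rightarrow z$ if, in $K$, every entry of $u^z$ is a linear combination of entries of $u^{xy}$ and $u^{yx}$.

\begin{lm}\label{l:gen}
Let $(x,y,z)$ be a triangle and $n\in\ZZ$. If the letters $x^{(n)}$, $y^{(n)}$ and $z^{(n-1)}$ lie in $\Lambda$, then $x^{(n)},y^{(n)}\Rightarrow z^{(n-1)}$.
\end{lm}

\begin{proof}
Applying a power of $\rho^3$, we may assume that $n$ is $0$ or $1$. Let $\tau=(x,y,z)$. If $n=0$, then $f_\tau u^{z^\vee}=u^{xy}f_\tau$, and $f_\tau$ has a left inverse. If $n=1$, then $u^zg_\tau=g_\tau u^{y^*x^*}$, and $g_\tau$ has a right inverse.
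\end{proof}

\section{The Hopf algebra of a pattern: A linear basis}\label{s:basis}

Fix a basis $\{1\}\sqcup Y$ of $H$. Words in $X\sqcup Y$ will be called \emph{monomials}. If $f$ is an available cup on $xy$, then the \emph{leading product} of the entry $[f]_{ij,a}$ is the expression $u^x_{ip}u^y_{jq}$, where $(p,q)$ is the leading pair of the column $a$. If $g$ is an available cap on $xy$, then the leading product of $[g]_{b,ij}$ is $u^x_{ri}u^y_{sj}$, where $(r,s)$ is the leading pair of the row $b$.

A monomial of length two is \emph{forbidden} if it is a product of two elements of $Y$, or a leading product both of whose factors are variables. A monomial is \emph{normal} if it has no forbidden subword.

\begin{thm}\label{t:basis}
The normal monomials form a basis of $K(\Lambda,H,v)$. In particular, $H$ is a Hopf subalgebra of $K(\Lambda,H,v)$, and the latter is free as a left and as a right $H$-module.
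\end{thm}

We use the following case of the diamond lemma \cite[Theorem~1.2]{Be}. Let the monomials of a free algebra carry a partial order that is compatible with multiplication and satisfies the descending chain condition. Let $\mathcal R$ be a set of elements of the form
$$
R=\mu_R-(\text{a linear combination of monomials smaller than }\mu_R),
$$
where the $\mu_R$ are pairwise distinct monomials of length two. For a monomial $\mu$, let $\mathcal I_\mu$ be the span of all $\nu R\nu'$ with $R\in\mathcal R$ and $\nu,\nu'$ monomials such that $\nu\mu_R\nu'<\mu$. An \emph{overlap} is a monomial $\mu=\xi_1\xi_2\xi_3$ of length three with $\xi_1\xi_2=\mu_R$ and $\xi_2\xi_3=\mu_{R'}$. It is \emph{resolvable} if $R\xi_3-\xi_1R'\in\mathcal I_\mu$. If all overlaps are resolvable, then the monomials containing no $\mu_R$ form a basis of the quotient by $\mathcal R$. Moreover, every element is brought to its expansion in this basis by finitely many \emph{reductions}, that is, replacements of a subword $\mu_R$ by $\mu_R-R$.

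\begin{proof}[Proof of Theorem~\ref{t:basis}]
We work in $\Bbbk\langle X\sqcup Y\rangle$ and write the frozen entries as linear combinations of $\{1\}\sqcup Y$. The identities \eqref{leib} hold in this algebra.

Give the symbol $u^x_{ij}$, frozen or not, the \emph{formal weight}
$$
\omega(u^x_{ij}):=c_{x^\vee}(i)+c_x(j),
$$
and extend $\omega$ additively to products of symbols. To a monomial assign the triple consisting of the number of its variables, the sum of their formal weights, and its length. Declare $\mu<\mu'$ if the triple of $\mu$ is lexicographically smaller than that of $\mu'$. This order has the two required properties.

\smallskip
\emph{Step 1: the relations.}
Let $\mathcal R_H$ be the multiplication table of $H$. It consists of the products of two elements of $Y$, each minus its expansion in the basis $\{1\}\sqcup Y$.

Consider an entry of $[f]$, where $f$ is an available cup or cap. By Proposition~\ref{p:tensors}(A), its leading product has greater formal weight than any other product of two symbols occurring in it. For a cap this uses the fact that the rows of $u^{x^*}$ are weighted by $c_x$. The coefficient of the leading product is $1$ for a cup and $-1$ for a cap. If both its factors are variables, then every other monomial of the entry has smaller weight or fewer variables, and so is smaller. We call such an entry \emph{regular}.

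All entries of $[f_\tau]$ are regular, because the letters in a leading product are even and its column indices avoid the sets $N_x\supset J_x$. Likewise all entries of $[g_\tau]$ are regular, because there the letters are odd and the row indices avoid the $N_x$.

An entry of $[\eta_x]$, displayed in \eqref{anti}, fails to be regular only if the row index of the odd letter lies in $J_x$. Then only $k\in J_x$ contribute to the sum, and both factors are frozen. The entry is therefore $\sum_k v^x_{ik}v^{x^*}_{jk}-\delta_{ij}$ if $i,j\in J_x$, and $0$ otherwise. This is a polynomial of degree at most two in $Y$ that vanishes in $H$. Hence it lies in the span of $\mathcal R_H$. The same holds for an irregular entry of $[\ev_x]$, in which the column index of the even letter lies in $J_x$.

Let $\mathcal R$ consist of $\mathcal R_H$, the regular entries for cups, and the negatives of the regular entries for caps. It is a set of defining relations of $K(\Lambda,H,v)$. The $\mu_R$ are exactly the forbidden monomials. They are pairwise distinct, by Proposition~\ref{p:tensors}(A) and because at most one cup or cap sits on a word.

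Overlaps within $\mathcal R_H$ are resolvable since $H$ is associative. Every other overlap $\mu$ is a product of three variables. For such $\mu$ and any available cup or cap $h$ we have two facts.

(a) Every entry of $[h]$ lies in $\mathcal I_\mu$.

(b) Multiply an entry of $[h]$ on either side by an entry of some $u^x$. The result lies in $\mathcal I_\mu$ if the leading product and the extra factor have total formal weight less than $\omega(\mu)$.

Indeed, (b) is immediate when the entry is regular and the extra factor is a variable. In the other cases of (b), and in (a), we obtain a combination of elements $\nu R\nu'$ for which $\nu\mu_R\nu'$ has at most two variables.

\smallskip
\emph{Step 2: a cup and a cap.}
The maps $f_\tau$ sit on pairs of even letters and the $g_\tau$ on pairs of odd letters. So a cup and a cap can overlap in only six ways. For a letter $x$, or a triangle $\tau=(x,y,z)$, the corresponding composites are computed from \eqref{rot}:
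\begin{align*}
(1\otimes\ev_x)(\eta_x\otimes1)&=1_x, & (\ev_x\otimes1)(1\otimes\eta_x)&=1_{x^*},\\
(1\otimes\ev_{y^\vee})(f_\tau\otimes1)&=g_{\rho^{-2}\tau}, & (\ev_x\otimes1)(1\otimes f_\tau)&=g_{\rho^{-1}\tau},\\
(1\otimes g_\tau)(\eta_y\otimes1)&=f_{\rho\tau}, & (g_\tau\otimes1)(1\otimes\eta_{x^*})&=f_{\rho^2\tau}.
\end{align*}
Each composite involves only letters of the two given maps. Thus, if these are available, the composite is an identity or an available cup or cap.

Now let $f$ be an available cup on a word $xy$ and $g$ an available cap on $yz$. An overlap has the form $\mu=u^x_{ip}u^y_{rq}u^z_{sk}$, where $(p,q)$ is the leading pair of a column $a$ of $f$ and $(r,s)$ is the leading pair of a row $b$ of $g$. For $h=(1\otimes g)(f\otimes1)$, the identities \eqref{leib} give
$$
[h]_{ib,ak}=\sum_{p',q'}f_{p'q',a}\,u^x_{ip'}\,[g]_{b,q'k}+\sum_{r',s'}g_{b,r's'}\,[f]_{ir',a}\,u^z_{s'k}.
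$$
The left-hand side lies in $\mathcal I_\mu$ by (a). The products of three symbols attached to the summands on the right are $u^x_{ip'}u^y_{rq'}u^z_{sk}$ and $u^x_{ip}u^y_{r'q}u^z_{s'k}$. By (b), all summands lie in $\mathcal I_\mu$ except possibly those with $(p',q')=(p,q)$ and $(r',s')=(r,s)$. Hence
$$
[f]_{ir,a}\,u^z_{sk}+u^x_{ip}\,[g]_{b,qk}\in\mathcal I_\mu,
$$
which says that $\mu$ is resolvable. If the cap is on the left, the same computation applies to $h=(g\otimes1)(1\otimes f)$.

\smallskip
\emph{Step 3: two cups or two caps.}
By Proposition~\ref{p:tensors}(B), an overlap of two cups has the form $\mu=u^x_{ip}u^y_{jq}u^z_{kr}$. Here $\tau=(x,y,z)$ is a triangle, the cups are $f_\tau$ and $f_{\rho\tau}$, and $(p,q,r)$ is the heaviest term of $t^\tau$. We have
\begin{equation}\label{two}
(f_\tau\otimes1)\,\eta_{z^\vee}=(1\otimes f_{\rho\tau})\,\eta_x,
\end{equation}
since both sides send $1$ to $t^\tau$. The maps $\eta_{z^\vee}$ and $\eta_x$ are available because $f_\tau$ is. Apply \eqref{leib} to both sides of \eqref{two} and use (a). This gives
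$$
\sum_l[f_\tau]_{ij,l}\,u^z_{kl}-\sum_l u^x_{il}\,[f_{\rho\tau}]_{jk,l}\in\mathcal I_\mu .
$$
The product of three symbols attached to each summand has row indices $(i,j,k)$, and its column indices form a term of $t^\tau$. This term is $(p,q,r)$ exactly when $l=r$ in the first sum or $l=p$ in the second. By (b), the other summands lie in $\mathcal I_\mu$. So $\mu$ is resolvable.

By Proposition~\ref{p:tensors}(B) again, two overlapping caps are $g_{\rho\tau}$ on $z^*y^*$ and $g_\tau$ on $y^*x^*$, and the overlap has row indices $(r,q,p)$. The dual of \eqref{two} is
$$
\ev_z(1\otimes g_\tau)=\ev_{x^*}(g_{\rho\tau}\otimes1),
$$
and both evaluations are available because $g_\tau$ is. The preceding argument now applies with rows and columns interchanged.

\smallskip
The diamond lemma gives the first assertion. Since $\{1\}\sqcup Y$ consists of normal monomials, $H$ embeds. The normal monomials that do not begin with an element of $Y$ form a basis of the left $H$-module. Those that do not end with one form a basis of the right $H$-module.
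\end{proof}

\section{Hopf subalgebras of affine Hopf algebras}\label{s:emb}

\begin{thm}\label{t:emb}
Over every field there is an affine Hopf algebra $U$ with bijective antipode that has the following property. Every Hopf algebra $H$ of at most countable dimension is a Hopf subalgebra of a quotient Hopf algebra $K$ of $U$, and $K$ is free as a left and as a right $H$-module. The antipode of $K$ is surjective. If the antipode of $H$ is bijective, then $K$ can be chosen with bijective antipode.

In particular, a Hopf algebra embeds in an affine Hopf algebra if and only if its dimension is at most countable.
\end{thm}

\begin{proof}
Take letters $a^j_n$, where $j\ge0$ and $n\in\ZZ$, with $(a^j_n)^*=a^j_{n+1}$. The parity of $a^j_n$ is that of $n$, and $m_{a^j_n}:=12+j$. The triangles are the elements of the $\rho$-orbits of
$$
\sigma:=(a^0_0,a^0_0,a^0_4)\qquad\text{and}\qquad \tau_j:=(a^j_0,a^j_2,a^{j+1}_0)\quad(j\ge0).
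$$
Their first two letters form the words
$$
a^0_na^0_n,\quad a^0_na^0_{n+4},\quad a^0_{n+2}a^0_n,\quad a^j_na^j_{n+2},\quad a^j_{n+2}a^{j+1}_n,\quad a^{j+1}_na^j_{n+2}
$$
with $n$ even, each word occurring once. So (P1) holds. An even letter $a^j_n$ is the middle letter of five triangles if $j=0$ and of three if $j>0$, which gives (P2). Condition (P3) is clear.

Lemma~\ref{l:gen}, applied to $\sigma$, to $\rho^2\sigma=(a^0_4,a^0_2,a^0_2)$ and to $\tau_j$, gives
\begin{equation}\label{rules}
a^0_n,a^0_n\Rightarrow a^0_{n+3},\qquad a^0_{n+2},a^0_n\Rightarrow a^0_{n-1},\qquad a^j_{n+1},a^j_{n+3}\Rightarrow a^{j+1}_n
\end{equation}
whenever the letters involved lie in $\Lambda$.

Put $U:=K(\{a^0_n:n\in\ZZ\})$. Its antipode is bijective by Proposition~\ref{p:hopf}. By the first two rules in \eqref{rules}, it is generated by the entries of the three matrices attached to $a^0_0$, $a^0_1$ and $a^0_2$.

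Given $H$, choose multiplicative matrices $v_1,v_2,\dots$ whose entries span it. Choose $0<j_1<j_2<\cdots$ such that the size of $v_r$ is at most $12+j_r$. Put
$$
\Lambda:=\{a^0_n:n\in\ZZ\}\cup\{a^j_n:j\ge1,\ n\ge0\}.
$$
For $x=a^{j_r}_n\in\Lambda$, identify the index set of $v_r$ with a subset $J_x\subset N_x$ that does not depend on $n$. Let $v^x$ be $S^n(v_r)$ if $n$ is even, and the transpose of $S^n(v_r)$ if $n$ is odd. For all other letters let $J_x$ be empty. Then \eqref{core} holds.

Put $K:=K(\Lambda,H,v)$. By Theorem~\ref{t:basis}, $H$ is a Hopf subalgebra of $K$, and $K$ is free over it on both sides. The entries of the $u^x$ generate $K$, since they include the entries of every $v_r$. By the third rule in \eqref{rules} and induction on $j$, the letters $a^0_n$ suffice. Every defining relation of $U$ holds in $K$. So we get a surjective Hopf algebra homomorphism $U\to K$, and hence the antipode of $K$ is surjective.

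If the antipode of $H$ is bijective, then $v^x$ can be defined in the same way for all $n\in\ZZ$. We then take $\Lambda=\Omega$ and apply Proposition~\ref{p:hopf}.
\end{proof}

\section{Non-invertible antipodes: The affine case}\label{s:aff}

\begin{thm}\label{t:aff}
Over every field there are affine Hopf algebras $K_1$, $K_2$ and $K_3$ such that

\emph{(A)} the antipode of $K_1$ is injective but not surjective;

\emph{(B)} the antipode of $K_2$ is surjective but not injective;

\emph{(C)} the antipode of $K_3$ is neither injective nor surjective.
\end{thm}

Part~(B) also follows by applying Theorem~\ref{t:emb} to Schauenburg's example \cite{Sch}. We give a direct construction because it is needed in Section~\ref{s:hfg}.

\begin{proof}
All three algebras have the form $K(\Lambda)$ with $m_x=12$ for every $x$. So the matrices $u^x$ have size $86$ and no entry is frozen.

(A) Take even letters $p_n$ and odd letters $q_n$ $(n\in\ZZ)$, with $p_n^*=q_{n+1}$ and $q_n^*=p_{n+1}$. The triangles are
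$$
(p_n,p_{n+1},p_{n+3}),\qquad (p_n,p_{n+2},p_{n+1}),\qquad (p_{n+1},p_n,p_{n+1})\qquad(n\in\ZZ).
$$
The map $\rho$ permutes these three families cyclically, and (P1)--(P3) are evident. The cups $f_\tau$ and the caps $g_\tau$ connect the following words:
\begin{equation}\label{list}
\begin{aligned}
q_{n+2}&\to p_np_{n+1}, &\qquad q_n&\to p_np_{n+2}, &\qquad q_n&\to p_{n+1}p_n,\\
q_{n+1}q_n&\to p_{n+2}, & q_{n+2}q_n&\to p_n, & q_nq_{n+1}&\to p_n.
\end{aligned}
\end{equation}
Put $\Lambda_r:=\{p_n,q_n:n\ge r\}$ and $K_1:=K(\Lambda_0)$. By Lemma~\ref{l:gen},
$$
p_n,p_{n+1}\Rightarrow q_{n+2}\qquad\text{and}\qquad q_n,q_{n+1}\Rightarrow p_{n+2}\qquad(n\ge0).
$$
So $K_1$ is generated by the entries of the four matrices attached to $p_0$, $p_1$, $q_0$ and~$q_1$.

In each item of \eqref{list}, the subscript of the single letter is at least the smaller subscript in the pair. Consequently,
\begin{equation}\label{closed}
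\text{a cup or cap sitting on a word in $\Lambda_r$ has all its letters in $\Lambda_r$.}
\end{equation}

The homomorphism $S^4$ sends $u^x_{ij}$ to $u^{x^{(4)}}_{ij}$, so it sends distinct monomials to distinct monomials. The shift $x\mapsto x^{(4)}$ preserves the cups, the caps and their leading pairs. If $S^4(\mu)$ contains a forbidden subword, we can shift back the cup or cap responsible for it. The resulting map is available by \eqref{closed} with $r=0$, so $\mu$ contains a forbidden subword too. Thus $S^4$ maps the set of normal monomials injectively into itself. By Theorem~\ref{t:basis}, $S$ is injective.

The range of $S$ is spanned by monomials in the variables $u^x_{ij}$ with $x\in\Lambda_1$. By \eqref{closed} with $r=1$, reductions of such monomials produce only monomials of the same kind. So the coefficient of the normal monomial $u^{p_0}_{11}$ vanishes on $S(K_1)$, and $S$ is not surjective.

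(B) Take letters $a_n$ and $b_n$ $(n\in\ZZ)$ of the parity of $n$, with $a_n^*=a_{n+1}$ and $b_n^*=b_{n+1}$. The triangles are the elements of the $\rho$-orbits of $(a_0,a_0,a_4)$ and $\tau:=(a_0,a_2,b_0)$. Conditions (P1)--(P3) are checked as in the proof of Theorem~\ref{t:emb}. Put
$$
K_2:=K(\{a_n:n\in\ZZ\}\cup\{b_n:n\ge0\}).
$$
As in \eqref{rules}, $K_2$ is generated by the entries of $u^{a_0}$, $u^{a_1}$ and $u^{a_2}$. They lie in the subalgebra $S(K_2)$, so $S$ is surjective.

The cup $f_\tau\colon V_{b_{-1}}\to V_{a_0a_2}$ is not available. Hence the entries of $u^{a_0a_2}$ are normal monomials, and so are linearly independent. Choose a non-zero functional $\varphi=(\varphi_{ij})$ on $V_{a_0a_2}$ that vanishes on the range of $f_\tau$; this is possible since $86<86^2$. The first column of $f_\tau$ is non-zero, so
$$
\xi:=\sum_{i,j,i',j'}\varphi_{ij}\,t^\tau_{i'j'1}\,u^{a_0}_{ii'}u^{a_2}_{jj'}\ne0 .
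$$
On the other hand, the cap $g_\tau\colon V_{a_3a_1}\to V_{b_0}$ is available. The relation $[g_\tau]=0$ gives
$$
S(\xi)=\sum_{i,j,i',j'}\varphi_{ij}\,t^\tau_{i'j'1}\,u^{a_3}_{j'j}u^{a_1}_{i'i}
=\sum_l u^{b_0}_{1l}\sum_{i,j}\varphi_{ij}\,t^\tau_{ijl}=0 .
$$

(C) Take the disjoint union of the two patterns and of the two sets $\Lambda$. The resulting algebra $K_3$ is generated by the entries of seven matrices. The element $\xi$ is still non-zero and is killed by $S$. No reduction introduces the letter $p_0$ or $q_0$ into a monomial that contains neither. So the coefficient of $u^{p_0}_{11}$ still vanishes on the range of $S$.
\end{proof}

\section{Non-invertible antipodes: The HFG case}\label{s:hfg}

Now let $\Bbbk=\CC$. The \emph{Arens--Michael envelope} $\widehat A$ of an algebra $A$ is its Hausdorff completion with respect to all submultiplicative seminorms. An \emph{HFG algebra} is a quotient of the envelope of a finitely generated free algebra by a closed ideal \cite{Pi15}. An \emph{HFG Hopf algebra} is an HFG algebra that is a Hopf algebra with respect to the completed projective tensor product \cite{Ar}. We use two known facts.

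(F1) If $K$ is an affine Hopf algebra, then its operations extend by continuity and make $\widehat K$ an HFG Hopf algebra \cite[Proposition~1.2]{Ar}.

(F2) A surjective homomorphism of affine algebras induces a surjection of their envelopes \cite[Corollary~6.2]{Pi06}.

\begin{thm}\label{t:hfg}
Let $K_1$, $K_2$ and $K_3$ be the algebras constructed in Section~\ref{s:aff}. Then $\widehat K_1$, $\widehat K_2$ and $\widehat K_3$ are HFG Hopf algebras, and

\emph{(A)} the antipode of $\widehat K_1$ is injective, but its range is not dense;

\emph{(B)} the antipode of $\widehat K_2$ is surjective but not injective;

\emph{(C)} the antipode of $\widehat K_3$ is not injective and its range is not dense.
\end{thm}

This is not a formal consequence of Theorem~\ref{t:aff}, since an envelope can be much smaller than the original algebra. We therefore describe the envelopes explicitly.

Let $K=K(\Lambda)$ be one of the three algebras, and put $T:=86^2+86$. Call a function $W\colon\Lambda\to[1,\infty)$ \emph{admissible} if $W(z)\le W(x)W(y)$ whenever an available cup or cap connects the letter $z$ with the word $xy$. The constant function $1$ is admissible. Put
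$$
\theta_W(u^x_{ij}):=W(x)\,T^{\,7+\omega(u^x_{ij})},
$$
where $\omega$ is the formal weight of Section~\ref{s:basis}, and extend $\theta_W$ multiplicatively to monomials.

\begin{pr}\label{p:kothe}
The envelope $\widehat K$ is the K\"othe space of all series $a=\sum a_\mu\mu$ over the normal monomials such that
$$
\|a\|_W:=\sum_\mu|a_\mu|\,\theta_W(\mu)<\infty\qquad\text{for every admissible }W.
$$
In particular, $K\to\widehat K$ is injective and the coefficients $a_\mu$ are continuous functionals on $\widehat K$.
\end{pr}

\begin{proof}
Let $W$ be admissible. The same formula, with the sum taken over all monomials, defines a submultiplicative norm on the free algebra $\CC\langle X\rangle$. A reduction replaces a forbidden subword $\mu$ by a sum of at most $T$ monomials $\nu$ with coefficients $\pm1$. We claim that $\theta_W(\nu)\le\theta_W(\mu)/T$ for each of them.

If $\nu$ is quadratic, then it has the same letters $x,y$ as $\mu$ and smaller formal weight, so the claim holds. If $\nu$ is linear or constant, then admissibility and the bound $\omega(u^z_{ij})\le6$ give $\theta_W(\nu)\le W(x)W(y)T^{13}$. Since $\theta_W(\mu)\ge W(x)W(y)T^{14}$, the claim holds again. Thus reductions do not increase the norm, and so $\|\cdot\|_W$ is submultiplicative on $K$.

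Conversely, let $\|\cdot\|$ be any submultiplicative seminorm on $K$, and put $M(x):=\max\{1,\max_{i,j}\|u^x_{ij}\|\}$. Only finitely many matrices occur as cups and caps. So the proof of Lemma~\ref{l:gen} gives a constant $C\ge1$ such that $M(z)\le CM(x)M(y)$ whenever an available cup or cap connects $z$ with $xy$. Then $W:=CM$ is admissible, and $\|a\|\le\max\{1,\|1\|\}\,\|a\|_W$ for all $a\in K$.

Hence the norms $\|\cdot\|_W$ define the topology of the envelope. The completion of $K$ in these weighted $\ell^1$-norms is the stated space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hfg}]
The first assertion is (F1). Denote the extended antipode by $\widehat S$.

For $a=\sum a_\mu\mu\in\widehat K_1$, continuity gives $\widehat S^4(a)=\sum a_\mu S^4(\mu)$. The $S^4(\mu)$ are distinct normal monomials, so $\widehat S$ is injective on $\widehat K_1$.

On $\widehat K_1$ and on $\widehat K_3$, the coefficient of $u^{p_0}_{11}$ is a non-zero continuous functional. It vanishes on the range of $S$, and hence on the range of $\widehat S$. So the latter is not dense.

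By Proposition~\ref{p:kothe}, the element $\xi$ stays non-zero in $\widehat K_2$ and $\widehat K_3$, and $\widehat S(\xi)=0$. Finally, $S^2$ is a surjective endomorphism of $K_2$. By (F2), $\widehat S^2$ is surjective on $\widehat K_2$, and hence so is $\widehat S$.
\end{proof}

Questions~2 and~3 in \cite{Ar} ask whether an affine Hopf algebra always embeds in its envelope, and whether it is determined by its envelope. Both are settled by the standard observation that an inner derivation of a normed algebra has bounded eigenvalues.

\begin{exm}\label{e:witt}
Let $\mathfrak w$ be the Witt algebra, with basis $(\ell_n)_{n\in\ZZ}$ and bracket $[\ell_k,\ell_n]=(n-k)\ell_{k+n}$. It is generated by $\ell_{\pm1}$ and $\ell_{\pm2}$, so its enveloping algebra $U(\mathfrak w)$ is an affine Hopf algebra. Every submultiplicative seminorm satisfies $|n|\,\|\ell_n\|\le2\|\ell_0\|\,\|\ell_n\|$, and hence $\|\ell_n\|=0$ for large $n$. Since $[\ell_{k-n},\ell_n]=(2n-k)\ell_k$, it follows that $\|\ell_k\|=0$ for all $k$. Thus $U(\mathfrak w)$ has the same envelope as the trivial Hopf algebra $\CC$.
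\end{exm}

\appendix
\section{Construction of the tensors}\label{s:app}

Here we prove Proposition~\ref{p:tensors}.

\subsection*{Indices and weights}
For each $*$-orbit of letters, split the common index set into a set $N$ of cardinality $m$ and two sets of cardinality $2m+13$, where $m=m_x$. Write each of the latter two as
$$
A=\{\alpha,\gamma\}\sqcup B\sqcup P\sqcup Q\sqcup L\sqcup R,
$$
where $|B|=5$, $|P|=|Q|=3$ and $|L|=|R|=m$. Put $C:=A\setminus(L\cup R)$, so that $|C|=13$. Assign the two sets alternately to the even letters of the orbit, and write $A_x,\alpha_x,\gamma_x,B_x,\dots$ for the data assigned to $x$. Thus, for even $x$,
$$
I_x=A_x\sqcup A_{x^{**}}\sqcup N_x,\qquad A_{x^{(4)}}=A_x .
$$

For even $x$, let $c_x$ be $3$ on $\{\alpha_x,\gamma_x\}\cup B_x$, $2$ on the rest of $A_x$, and $0$ outside $A_x$. For odd $x$, let $c_x$ be $1$ at $\alpha_{x^\vee}$ and $\gamma_{x^*}$, and $0$ elsewhere. The function $c_x+c_{x^*}$ attains its maximum $4$ at exactly one point. So Part~(A) holds for $\eta_x$, whose leading pair is
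\begin{equation}\label{etalead}
(\alpha_x,\alpha_x)\ \text{ if $x$ is even},\qquad(\gamma_{x^*},\gamma_{x^*})\ \text{ if $x$ is odd}.
\end{equation}

To each triangle $\tau$ with middle letter $y$ assign an index $\beta(\tau)\in B_y$. We require that distinct triangles with the same middle letter receive distinct indices, and that $\beta(\rho^6\tau)=\beta(\tau)$. This is possible by (P2), since $\rho^6$ acts by the shift $x\mapsto x^{(4)}$, which has no finite orbits.

\subsection*{The tensors}
Fix a $\rho$-orbit of triangles. Write it as $\tau_n=(x_n,x_{n+1},x_{n+2})$, $n\in\ZZ$, where $x_{n+3}=x_n^{**}$. We abbreviate the subscript $x_n$ to $n$ and put $\beta_n:=\beta(\tau_{n-1})\in B_n$. All these data are $6$-periodic in $n$, and
$$
I_{n-1}=I_{n+2}=A_{n+2}\sqcup A_{n-1}\sqcup N_{n+2}.
$$
Choose injections $\pi_n\colon I_{n+2}\to A_n\times A_{n+1}$, with $\pi_{n+6}=\pi_n$, according to the following table.
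$$
\begin{array}{c|l|l|c}
\text{type}& k\text{ lies in}&\pi_n(k)\text{ lies in}&\text{weight of }\pi_n(k)\\ \hline
1&\{\gamma_{n+2}\}&\{(\alpha_n,\beta_{n+1})\}&6\\
2&C_{n+2}\setminus\{\gamma_{n+2}\}&\{\alpha_n\}\times R_{n+1}&5\\
3&L_{n+2}\cup R_{n+2}&P_n\times R_{n+1}&4\\
1'&\{\alpha_{n-1}\}&\{(\beta_n,\gamma_{n+1})\}&6\\
2'&C_{n-1}\setminus\{\alpha_{n-1}\}&L_n\times\{\gamma_{n+1}\}&5\\
3'&L_{n-1}\cup R_{n-1}&L_n\times Q_{n+1}&4\\
4&N_{n+2}&L_n\times R_{n+1}&4
\end{array}
$$
The sets in the second column partition $I_{n+2}$. Those in the third column are disjoint. They are large enough because $m_n$, $m_{n+1}$ and $m_{n+2}$ are at least $12$ and, by (P3), differ pairwise by at most one.

Let $s(n,k)$ be the $3$-periodic sequence $(s_r)_{r\in\ZZ}$, $s_r\in I_r$, determined by
$$
(s_n,s_{n+1})=\pi_n(k),\qquad s_{n+2}=k,
$$
and let $\Sigma$ be the set of all these sequences. Put $t^{\tau_n}_{ijk}:=1$ if $(i,j,k)=(s_n,s_{n+1},s_{n+2})$ for some $s\in\Sigma$, and $t^{\tau_n}_{ijk}:=0$ otherwise. Then \eqref{rot} holds.

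\subsection*{Proof of Part (A)}
It suffices to show that $\pi_n(k)$ is the unique heaviest term of the column $k$ of $f_{\tau_n}$. Let $s\in\Sigma$ satisfy $s_{n+2}=k$ and $s\ne s(n,k)$, and put $w:=c_n(s_n)+c_{n+1}(s_{n+1})$. We must show that $w$ is less than the weight of $\pi_n(k)$.

If $s_n\notin A_n$ or $s_{n+1}\notin A_{n+1}$, then $w\le3$ and we are done. Otherwise write $s=s(j,l)$. Since $A_r$ and $A_{r+3}$ are disjoint, the set of residues $r$ modulo $6$ with $s_r\in A_r$ is determined by the type of $l$ for $\pi_j$. It is $\{j,j+1,j+2\}$ for types $1$, $2$, $3$; it is $\{j-1,j,j+1\}$ for types $1'$, $2'$, $3'$; and it is $\{j,j+1\}$ for type~$4$. This set contains $n$ and $n+1$. Also $j\not\equiv n \pmod 6$, because $s\ne s(n,k)$. By periodicity, two cases remain.

\emph{Case 1: $j=n-1$ and $l$ has type $1$, $2$ or $3$.} Then $(k,s_n)=\pi_{n-1}(l)$ and $s_{n+1}=l$. Type~$1$ gives $s=s(n,\alpha_{n-1})$, which is excluded. Type~$2$ gives $w\le2+3$ and $k=\alpha_{n-1}$, so that $\pi_n(k)$ has weight $6$. Type~$3$ gives $w=2+2$ and $k\in P_{n-1}$, so that $\pi_n(k)$ has weight $5$.

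\emph{Case 2: $j=n+1$ and $l$ has type $1'$, $2'$ or $3'$.} Then $s_n=l$ and $(s_{n+1},k)=\pi_{n+1}(l)$. Type~$1'$ gives $s=s(n,\gamma_{n+2})$, which is excluded. Type~$2'$ gives $w\le3+2$ and $k=\gamma_{n+2}$, so that $\pi_n(k)$ has weight $6$. Type~$3'$ gives $w=2+2$ and $k\in Q_{n+2}$, so that $\pi_n(k)$ has weight $5$. \qed

\subsection*{Proof of Part (B)}
If $y$ is odd, then the two cups are $\eta_{y^\vee}$ and $\eta_y$. By \eqref{etalead} we would have $q=\alpha_{y^\vee}=\gamma_{y^*}$, which is false. So $y$ is even.

By \eqref{etalead} and the table, the second index of a leading pair of a cup on $xy$ lies in $\{\gamma_y\}\cup Q_y\cup R_y$. The only exception is the pair $(\alpha_x,\beta(\tau))$ of a cup $f_\tau$. Similarly, the first index of a leading pair of a cup on $yz$ lies in $\{\alpha_y\}\cup P_y\cup L_y$. The only exception is the pair $(\beta(\rho^{-1}\tau'),\gamma_z)$ of a cup $f_{\tau'}$.

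These two sets and $B_y$ are pairwise disjoint. Hence both pairs are exceptional, and $\beta(\tau)=\beta(\rho^{-1}\tau')$. The triangles $\tau$ and $\rho^{-1}\tau'$ have the same middle letter $y$, so they coincide. Thus $\tau=(x,y,z)$, $\tau'=\rho\tau$ and $(p,q,r)=(\alpha_x,\beta(\tau),\gamma_z)$.

This triple is a term of $t^\tau$ of weight $9$, which is the greatest possible. Write $\tau=\tau_n$, and let $(i,j,k)$ be any term of weight $9$. Then $(i,j)$ has weight $6$, so by Part~(A) it equals $\pi_n(k)$, and $k$ has type $1$ or $1'$. For type $1'$ we have $c_{n+2}(k)=0$. Hence $k$ has type $1$ and $(i,j,k)=(p,q,r)$. \qed

\end{document}
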